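# A Simpler Way to Guard Polygons Robustly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Filtser, Katz, and Mitchell gave a bicriteria constant-factor approximation for robustly guarding a polygon with holes. We give a short proof of their theorem, based on triangles of fixed shapes and arrangements of planes. The proof also lowers the approximation factor from $O(\alpha^{-6})$ to $O(\alpha^{-2})$, where $\alpha$ is the robustness parameter.

## 1 Introduction

The art gallery problem asks for the fewest points from which all of a polygon $P$ is visible. Its solutions can be fragile, since a guard that moves slightly may lose sight of part of $P$. Das, Filtser, Katz, and Mitchell [4] proposed a notion of vision that tolerates such movement: $g$ *$\alpha$-robustly guards* $p$ if $p$ sees the whole disk of radius $\alpha\|p-g\|$ around $g$.

Let $P$ have $n$ vertices, and let $\mathrm{OPT}_\alpha$ be a smallest set that $\alpha$-robustly guards $P$. The main theorem of [4] provides a set of $O(\alpha^{-6})|\mathrm{OPT}_\alpha|$ points that $\alpha/8$-robustly guards $P$. The cardinality of this set and an implicit representation are computed in $\mathrm{poly}(n)$ time, and the set is listed in additional time $O(|\mathrm{OPT}_\alpha|)$. The representation has to be implicit because long corridors can make $|\mathrm{OPT}_\alpha|$ arbitrarily large, even for $n=4$.

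The proof in [4] starts with a greedy algorithm for guarding finitely many points, and then reduces $P$ to a finite sample. This reduction is the hard part. It takes a medial axis decomposition with three kinds of regions, a trigonometric analysis of a set of candidate guards, and an arrangement of curved visibility regions. Finally, the long corridors are cut out of $P$ and the remaining pieces are solved separately.

**Our techniques and results.** We prove the theorem without the reduction and without cutting $P$.

(1) We replace the set of guards of a point by a *fan* of triangles with fixed directions. The fan depends piecewise linearly on the point, so the greedy algorithm can run on all of $P$, with no sample and no candidate guards. It takes at most $|\mathrm{OPT}_\alpha|$ rounds and places $O(\alpha^{-2})$ guards per round (Theorem 8).

(2) By sliding an equilateral triangle through $P$, we obtain an implicit solution with $6|\mathrm{OPT}_\alpha|+O(n^3)$ guards (Theorem 12).

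(3) We run the greedy algorithm for $n^3$ rounds. Either it finishes, or $|\mathrm{OPT}_\alpha|\ge n^3$ and the additive term in (2) is harmless. This proves the theorem of [4] with factor $O(\alpha^{-2})$ (Theorem 13).

Three routine verifications appear in the appendix. The only outside result we use is that an arrangement of $N$ hyperplanes in $\mathbb R^d$, for $d=2,3$, has $O(N^d)$ faces and can be constructed in polynomial time [5].

**Related work.** Ordinary point guarding is $\exists\mathbb R$-complete [1]. In polygons with holes it has no $o(\log n)$-approximation unless $\mathrm P=\mathrm{NP}$ [7]. A logarithmic factor is achievable under integrality and general position assumptions [2]. Robust guarding is APX-hard [4]. Kleist, Kosfeld, and Rieck [8] study a different robustness model in polyominoes. We know of no other proof of the theorem of [4], and our comparisons refer to its arXiv version.

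Several ideas below come from earlier work. Piercing fat objects by treating a smallest one first is standard; see Efrat, Katz, Nielsen, and Sharir [6]. Das et al. [4] applied this rule to robust guarding, after enlarging the set of guards of a point to a fat region. Our fans are a polygonal version of that region, with directions rounded in the manner of Yao [10]. Spacing guards along a corridor in proportion to its width, and counting them without listing them, is also from [4]. Our sliding triangle traces a medial axis for a convex distance function in the sense of Chew and Drysdale [3]. Covers of polygons by fat convex pieces were studied by van Kreveld [9].

## 2 Robust guarding

Throughout, $P$ is a closed polygon, possibly with holes, with $n$ vertices and smallest interior angle $\phi$. We write $D(g,r)$ for the closed disk with center $g$ and radius $r$.

**Definition 1** (Robust guarding [4]). For $\beta>0$, a point $g$ **$\beta$-robustly guards** $p$ if $P$ contains the *cone*
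$$C_\beta(p,g)=\operatorname{conv}\bigl(\{p\}\cup D(g,\beta\|p-g\|)\bigr).$$
We then call $g$ a *$\beta$-guard* of $p$. A set $\beta$-robustly guards $P$ if it contains a $\beta$-guard of every point of $P$.

As in [4], we assume $0<\alpha\le\sin(\phi/2)$; in particular, $\alpha<1$. Our running times are polynomial in $1/\alpha$, which is a constant in the $\mathrm{poly}(n)$ bound of [4]. We use the real RAM with logarithm and ceiling. These two operations serve only to count the guards of a corridor in constant time, a step that [4] also takes.

**Observation 2.**

(i) If a convex set $K\subseteq P$ contains $D(g,r)$, then $g$ is a $\beta$-guard of every point of $K\cap D(g,r/\beta)$.

(ii) If $g$ is a $\beta$-guard of $p$, then so is every point of the segment $\overline{pg}$.

*Proof.* The cones in question lie in $K$ and in $C_\beta(p,g)$, respectively. ∎

The next observation follows from compactness; see Appendix A.1.

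**Observation 3.** $\mathrm{OPT}_\alpha$ is finite, and there is a $\delta>0$ such that every $p\in P$ has an $\alpha$-guard at distance at least $\delta$ from $p$.

### 2.1 The copies of a triangle

We speak of *vertices* and *edges* of $P$, and of *corners* and (closed) *sides* of a triangle. A **copy** of a triangle $T$ is a set $p+tT$ with $t>0$. We identify it with the point $(p,t)\in\mathbb R^3$.

Each condition "this corner lies on the line of this edge" and "this vertex lies on the line of this side" is a linear equation in $(p,t)$. Let $\mathcal A(T)$ be the arrangement of these $O(n)$ planes and the plane $t=0$. Its $O(n^3)$ *faces*, of all dimensions, are relatively open convex sets. Within a face, the position of a copy relative to $P$ does not change, in the following sense (see Appendix A.2).

**Lemma 4.** Let $\sigma$ be a face of $\mathcal A(T)$ in the halfspace $t>0$. Either all copies in $\sigma$ lie in $P$ or none does, and they all contain the same vertices. If no side of $T$ is parallel to an edge, then in all of them the same sides and corners meet the same edges.

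### 2.2 The fan of a point

Define a thin triangle and a slightly larger one by
$$\Delta=\operatorname{conv}\{(0,0),(1,\pm\tfrac\alpha4)\},\qquad 
\Delta^+=(1+\tfrac\alpha4)\operatorname{conv}\{(0,0),(1,\pm\tfrac\alpha2)\}.$$
Rotate this pair about the origin to obtain pairs $(\Delta_j,\Delta_j^+)$, for $1\le j\le m=O(1/\alpha)$, such that the angles of the $\Delta_j$ at the origin cover all directions. For $p\in P$, let
$$h_j(p)=\max\{t\ge0: p+t\Delta_j^+\subseteq P\}.$$
The **fan** of $p$ and its **size** are
$$F(p)=\bigcup_j\bigl(p+h_j(p)\Delta_j\bigr),\qquad s(p)=\max_j h_j(p).$$
Since $\Delta$ has diameter less than $2$, we have $F(p)\subseteq D(p,2s(p))$.

**Lemma 5.** Every $\alpha$-guard of $p$ lies in $F(p)$, and every point of $F(p)$ is an $\alpha/8$-guard of $p$.

*Proof.* Both claims are trivial for $p$ itself. Suppose that $g\ne p$ and that the direction of $g-p$ lies in the angle of $\Delta_j$. After a similarity, $p$ is the origin, $\Delta_j=\Delta$, and $g=(1,y)$ with $|y|\le\alpha/4$. Then $g\in p+h_j(p)\Delta_j$ if and only if $\Delta^+\subseteq P$.

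The two far corners of $\Delta^+$ differ from $g$ by $\alpha/4$ horizontally and by at most $7\alpha/8$ vertically. They therefore lie in $D(g,\alpha)$. As $\|g\|\ge1$, we get $\Delta^+\subseteq C_\alpha(p,g)$, which proves the first claim.

The distance from $g$ to each side of $\Delta^+$ is at least $(\alpha/4)/\sqrt{1+\alpha^2/4}\ge\alpha/5$. As $\|g\|\le 8/5$, we get $C_{\alpha/8}(p,g)\subseteq\Delta^+$, which proves the second. ∎

For $\rho>0$, let $H(p,\rho)$ consist of the points of the grid $p+\frac{\alpha\rho}{8}\mathbb Z^2$ that lie in $P\cap D(p,8\rho)$. There are $O(\alpha^{-2})$ of them.

**Lemma 6.** If $s(p)\le2\rho$, $s(q)\ge\rho$, and $F(p)\cap F(q)\neq\emptyset$, then $F(q)$ contains a point of $H(p,\rho)$.

*Proof.* Take $z\in F(p)$ in a triangle $q+h_j(q)\Delta_j$ of $F(q)$, so $\|z-p\|\le4\rho$. If $h_j(q)\ge\rho$, shrink this triangle about $z$ to a translate of $\rho\Delta_j$. Otherwise $\|q-z\|\le2\rho$, and we take $q+\rho\Delta_i$ for an index $i$ with $h_i(q)\ge\rho$. In both cases we obtain a triangle congruent to $\rho\Delta$ inside $F(q)\cap D(p,8\rho)$.

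Since $\Delta\supseteq D((\frac34,0),\frac\alpha8)$, this triangle contains a disk of radius $\alpha\rho/8$, and hence a grid point. ∎

### 2.3 A greedy algorithm on the entire polygon

> **Algorithm 1.** Start with $G=\emptyset$. While $R=\{p\in P: F(p)\cap G=\emptyset\}$ is nonempty, perform the following round.
>
> 1. Let $\rho=\inf_{q\in R}s(q)$, and choose a *witness* $p\in R$ with $s(p)\le2\rho$.
> 2. Add $H(p,\rho)$ to $G$.

A witness exists because $\rho\ge\delta/2>0$, by Observation 3 and Lemma 5. Although $R$ may be infinite, Lemma 4 makes the functions $h_j$ piecewise affine, so a round amounts to inspecting an arrangement of lines. Appendix A.3 gives the details.

**Lemma 7.** Testing whether $R$ is empty and performing one round take $\mathrm{poly}(n,1/\alpha,|G|)$ time.

**Theorem 8.** Algorithm 1 stops after at most $|\mathrm{OPT}_\alpha|$ rounds, with a set of $O(\alpha^{-2})|\mathrm{OPT}_\alpha|$ points that $\alpha/8$-robustly guards $P$.

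*Proof.* Consider a round with values $p$ and $\rho$, and let $q$ be a later witness. Then $q$ belongs to $R$ both before and after this round, so $s(q)\ge\rho$ and $F(q)$ misses $H(p,\rho)$. By Lemma 6, $F(p)\cap F(q)=\emptyset$.

The fans of the witnesses are thus pairwise disjoint. By Lemma 5 each contains a point of $\mathrm{OPT}_\alpha$, which bounds the number of rounds. At termination every fan contains a point of $G$, so $G$ guards $P$ $\alpha/8$-robustly, again by Lemma 5. ∎

## 3 An $O(1)$-approximation in polynomial time

Algorithm 1 can be slow only when $|\mathrm{OPT}_\alpha|$ is large compared with $n$. In that case we can afford polynomially many extra guards, and it suffices to cover $P$ by suitable convex pieces and guard each one separately.

### 3.1 A cover by tight triangles

Fix an equilateral triangle $E$ with center at the origin, inradius $1$, and no side parallel to an edge. The copy $c+rE$ contains $D(c,r)$, lies in $D(c,2r)$, and has side length $2\sqrt3\,r$.

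Call a copy **tight** if it lies in $P$ and each of its three sides meets $\partial P$. By Lemma 4, the tight copies form a union of bounded faces of $\mathcal A(E)$, the *tight faces*. For a tight face $\sigma$ with closure $\bar\sigma$, put
$$K_\sigma=\bigcup_{(c,r)\in\bar\sigma}(c+rE).$$
This is a compact subset of $P$. It is convex because $\bar\sigma$ and $E$ are convex.

**Observation 9.** The sets $K_\sigma$ cover $P$.

*Proof.* Given an interior point of $P$, take a largest copy in $P$ that contains it. If one of its sides missed $\partial P$, we could enlarge the copy slightly from the opposite corner. So this copy is tight. The finitely many closed sets $K_\sigma$ therefore cover the interior of $P$, and hence all of $P$. ∎

Call a tight face **short** if its copies have a common point, and **long** otherwise. A long face describes a triangle sliding between two edges.

**Lemma 10.** Let $\sigma$ be long. There are edges $e,f$ and a side of $E$, called the *base*, such that in every copy in $\sigma$ the base joins $e$ to $f$ and otherwise avoids $\partial P$. Moreover, $\sigma$ is an open segment, and the bases of its copies lie on distinct parallel lines.

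*Proof.* No copy in $\sigma$ contains a vertex, since by Lemma 4 all of them would. So a copy meets $\partial P$ only at its corners: an edge meeting a side elsewhere would cross that side and enter the interior of the copy.

All three sides meet $\partial P$, so at least two corners lie on edges, say $e$ and $f$. By Lemma 4 these two contacts persist throughout $\sigma$. Take the side between the two corners as the base.

The endpoints of the base, and hence the point $(c,r)$, are affine functions of the offset of the line containing the base. So $\sigma$ lies on a line parametrized by this offset. It is bounded and is not a single point, so it is an open segment. ∎

Fix one choice of base for each long face $\sigma$. The bases of its copies, without their endpoints, sweep an open trapezoid $Z_\sigma$ (possibly a triangle) with legs on $e$ and $f$.

### 3.2 Guarding the cover

**Short faces.** Choose a vertex $(c,r)$ of $\bar\sigma$ with largest $r$, and place one guard at $c$. The copies in $\bar\sigma$ share a point and have diameter at most $4r$, so $K_\sigma\subseteq D(c,6r)$. By Observation 2(i), $c$ guards $K_\sigma$ $\alpha/8$-robustly.

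**Long faces.** The center is not constant on a long face. Parametrize $\bar\sigma$ as $(c(x),r(x))$, for $0\le x\le L$, so that $c(x)$ moves at unit speed and $r(x)=r_0-\lambda x$ with $\lambda\ge0$. Define
$$x_0=0,\qquad x_{i+1}=x_i+6r(x_i)/\alpha,$$
and let $k=k_\sigma$ be the first index with $x_k\ge L$, or $\infty$ if there is none. Place a guard at $c(x_i)$ for each $0\le i<k$.

**Lemma 11.** For a long face $\sigma$, we have $k_\sigma\le 2+2|\mathrm{OPT}_\alpha\cap Z_\sigma|$, and its guards $\alpha/8$-robustly guard $K_\sigma$.

*Proof.* Let $b_i$ be the base of the copy at $x_i$. For $0<i<k-1$, let $Z_i$ be the part of $Z_\sigma$ strictly between $b_{i-1}$ and $b_{i+1}$. We claim that every $\alpha$-guard of the midpoint $p$ of $b_i$ lies in $Z_i$.

Otherwise, by Observation 2(ii), some $q\in\partial Z_i$ is an $\alpha$-guard of $p$. Then $q$ has distance at least $\alpha\|p-q\|>0$ from $\partial P$, so it lies on $b_{i-1}$ or $b_{i+1}$. Thus $p$ and $q$ lie in two consecutive copies. If $r$ is the larger of their inradii, their centers are $6r/\alpha$ apart, and so
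$$\alpha\|p-q\|\ge\alpha(6r/\alpha-4r)\ge2r.$$
But $q$ is within $\sqrt3\,r$ of an endpoint of its base, which lies on $\partial P$. This contradiction proves the claim.

Each $Z_i$ therefore contains a point of $\mathrm{OPT}_\alpha$, and no point lies in more than two of them. This gives the bound on $k$; in particular, $k$ is finite.

Every $x\in[0,L]$ now lies in some $[x_i,x_{i+1}]$ with $i<k$. The points of the copy at $x$ are within $6r(x_i)/\alpha+2r(x_i)\le8r(x_i)/\alpha$ of $c(x_i)$. Observation 2(i), applied to $K_\sigma$, completes the proof. ∎

**Theorem 12.** There is a set of at most $6|\mathrm{OPT}_\alpha|+O(n^3)$ points that $\alpha/8$-robustly guards $P$, whose cardinality and implicit representation can be computed in $\mathrm{poly}(n)$ time. It can then be listed in constant time per point.

*Proof.* Construct $\mathcal A(E)$, find the tight faces by testing one copy in each face, and take the guards described above. By Observation 9 and Lemma 11, they guard $P$ $\alpha/8$-robustly.

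A point $z$ lies in at most three of the trapezoids $Z_\sigma$. Indeed, once we know which side of $E$ is the base, we recover the base through $z$ by extending from $z$ in both directions until we reach $\partial P$. The base determines the copy, and the copy determines $\sigma$. Summing Lemma 11 over the long faces, and adding one guard per short face, gives the stated size.

We represent the guards of a long face by $\bar\sigma$ and $k_\sigma$; the recurrence lists them in constant time each. With $\mu=1-6\lambda/\alpha$ we have $r(x_i)=\mu^ir_0$, and so
$$k_\sigma=\begin{cases}\lceil\alpha L/(6r_0)\rceil&\text{if }\mu=1,\\ \lceil\log_\mu(r(L)/r_0)\rceil&\text{if }0<\mu<1,\\ 1&\text{if }\mu\le0.\end{cases}$$
In the middle case $r(L)>0$, because $k_\sigma$ is finite.

For the exact cardinality we must remove repeated guards. All guards are centers of tight copies. Distinct tight copies have distinct centers, since the smaller of two concentric copies in $P$ misses $\partial P$. The first guard of a face comes from a zero-dimensional face of $\mathcal A(E)$, while any further guards come from the open segment $\sigma$ itself. So only the $O(n^3)$ first guards can repeat, and we compare these directly. ∎

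### 3.3 Combining the two algorithms

**Theorem 13.** Let $P$ be a polygon with $n$ vertices, possibly with holes, and let $0<\alpha\le\sin(\phi/2)$. There is a set of $O(\alpha^{-2})|\mathrm{OPT}_\alpha|$ points that $\alpha/8$-robustly guards $P$, whose cardinality and implicit representation can be computed in $\mathrm{poly}(n,1/\alpha)$ time. An explicit list is obtained in additional time $O(|\mathrm{OPT}_\alpha|)$.

*Proof.* Run Algorithm 1 for at most $n^3$ rounds. Throughout, $|G|=O(\alpha^{-2}n^3)$, so by Lemma 7 this takes $\mathrm{poly}(n,1/\alpha)$ time. If the algorithm finishes, then by Theorem 8 we have the required set, already as an explicit list.

Otherwise, Theorem 8 shows that $|\mathrm{OPT}_\alpha|\ge n^3$. The set of Theorem 12 then has $O(|\mathrm{OPT}_\alpha|)$ points, and we return it instead. ∎

## A Deferred proofs

### A.1 Proof of Observation 3

Near any point $x\in P$, the polygon is a sector with apex $x$ and angle at least $\phi$ (a full disk if $x$ is interior). A cone $C_\alpha(x,g)$ has apex angle $2\arcsin\alpha\le\phi$. So finitely many small cones $C_\alpha(x,g)\subseteq P$, with $g\ne x$, cover a neighborhood of $x$ in $P$. By Observation 2(i), each such $g$ is an $\alpha$-guard of its entire cone.

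Shrink the neighborhood so that it has positive distance from these points $g$. By compactness, finitely many such neighborhoods cover $P$, which gives both claims. ∎

### A.2 Proof of Lemma 4

The face $\sigma$ fixes the position (left, right, or on) of each corner relative to the line of each edge, and of each vertex relative to the line of each side. These positions determine which vertices a copy contains.

They also determine whether its interior meets $\partial P$. Indeed, a segment misses the interior of a triangle exactly when the line of the segment or of some side weakly separates the two. If the interiors of the copies meet $\partial P$, then no copy lies in $P$. If they do not, then the centroids of the copies form a connected set that avoids $\partial P$, so all copies lie in $P$ or none does.

Finally, a side and an edge that are not parallel meet exactly when each meets the line of the other. An endpoint of that side lies on the edge exactly when, in addition, it lies on the line of the edge. Both conditions are fixed on $\sigma$. ∎

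### A.3 Proof of Lemma 7

Take the $O(nm)$ planes of all the arrangements $\mathcal A(\Delta_j^+)$. Project their nonvertical pairwise intersection lines to the plane $t=0$, and add the lines through the edges of $P$. Let $\tau\subseteq P$ be a face, of any dimension, of the resulting arrangement of lines.

Over $\tau$, the nonvertical planes have a fixed vertical order, and all vertical lines pass through the same sequence of faces of $\mathcal A(\Delta_j^+)$. By Lemma 4, the graph of $h_j$ over $\tau$ lies in a single plane, which we find by testing above one point of $\tau$. Hence every $h_j$ is affine on $\tau$. So is $s$, because the order of the planes is fixed.

For $g\in G$, the condition $g\in p+h_j(p)\Delta_j$ is now a system of three linear inequalities in $p\in\tau$. Subdivide each $\tau$ by the at most $3m|G|$ corresponding lines. This partitions $P$ into polynomially many relatively open convex pieces, each contained in $R$ or disjoint from it. One test point per piece decides which, and in particular whether $R$ is empty.

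On each piece, the infimum of $s$ is the value of its affine extension at a vertex of the closure of the piece. The least such value over the pieces in $R$ is $\rho$. Since $\rho>0$, moving slightly from the corresponding vertex toward the test point of its piece gives $p\in R$ with $s(p)\le2\rho$. A suitable step length is found from one linear inequality. Finally, $H(p,\rho)$ is listed with $O(\alpha^{-2})$ point-in-polygon tests. ∎
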